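# A Converse to the Cofactorizability Criterion for Modular Functors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brochier and Woike identify modular functors with values in a symmetric monoidal $(2,1)$-category with the *connected* cyclic framed $E_2$-algebras. Connectedness is a genus one condition on factorization homology, and it is implied by a genus zero condition, cofactorizability. We determine exactly when the converse holds: an algebra is cofactorizable if and only if it is connected and *simple*, meaning that its comultiplication factors through no proper subobject. Neither finiteness nor rigidity nor linearity is assumed. For arbitrary algebras, we reduce connectedness to two equations for one automorphism of the handle object. As an application, a locally finite circle category with simple unit, whose dualizing object does not square to zero, is finite and non-degenerate, and a theorem of McRae then makes it rigid. Examples show that these hypotheses are needed.

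## 1. Introduction and summary

A *modular functor* assigns to surfaces representations of extensions of their mapping class groups, in a way that respects cutting and gluing [MS, BK]. Brochier and Woike [BW] classify modular functors with values in a symmetric monoidal $(2,1)$-category $(\mathcal S,\boxtimes,I)$. They show that a modular functor is determined by its genus zero part, a cyclic framed $E_2$-algebra $\mathcal A$, and that the algebras which occur are the *connected* ones. They also prove that *cofactorizable* algebras, such as modular categories, are connected. Two questions remain:

- What does connectedness say about the algebraic structure of $\mathcal A$?
- Which modular functors come from cofactorizable algebras?

We answer both for every $\mathcal S$ allowed in [BW].

**1.1. Statement of the main result.** The algebra $\mathcal A$ is a categorified Frobenius algebra. It has a coevaluation $\Delta$ and a comultiplication $\delta:\mathcal A\to\mathcal A\boxtimes\mathcal A$. We call $\mathcal A$ *simple* if $\delta$ factors through no proper subobject, even after tensoring with an object of $\mathcal S$ (Definition 4.1). This does not involve the braiding. For linear categories, it says that $1\boxtimes1$ is a quotient of some $\delta(X)$.

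Multiplying the two factors of $\Delta$ gives the *handle object* $\mathbb A$, which has a canonical half braiding $\tau$. Let $F$ be the factorization functor from $\mathcal A\boxtimes\mathcal A$ to the Drinfeld center.

**Theorem 4.6** (Classification of simple modular functors). *For a cyclic framed $E_2$-algebra $\mathcal A$ in $\mathcal S$, the following are equivalent:*

1. *$\mathcal A$ is cofactorizable.*
2. *$\mathcal A$ is simple and connected.*
3. *$\mathcal A$ is simple and factorizable.*
4. *$\mathcal A$ is simple and $(\mathbb A,\tau)$ lies in the essential image of $F$.*

*Hence the moduli space of modular functors with simple genus zero part is equivalent to the 2-groupoid of cofactorizable cyclic framed $E_2$-algebras.*

This determines the image of the embedding in [BW, Theorem 7.8].

**1.2. Connectedness without factorization homology.** The braiding gives $\mathbb A$ two more half braidings $\sigma$ and $\bar\tau$, see (3.1). They yield an algebraic form of the entire classification, with no simplicity assumption.

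**Theorem 3.3.** *$\mathcal A$ extends to a modular functor if and only if some automorphism of $\mathbb A$ carries $\tau$ to $\sigma$ and $\sigma$ to $\bar\tau$.*

**1.3. Linear categories.** For presentable linear categories, a simple self-dual unit implies simplicity. Under this normalization, connectedness and cofactorizability therefore coincide (Corollary 5.3). For locally finite categories, we can say more.

**Theorem 5.6.** *Let $\mathcal C$ be a locally finite ribbon Grothendieck–Verdier category with simple unit, whose dualizing object $K$ satisfies $K\otimes K\ne0$. Then $\mathcal C$ underlies a modular functor with values in presentable linear categories if and only if it is finite, rigid and non-degenerate.*

In particular, the $\mathsf{Rex}$-valued modular functors with simple unit and non-zero space for the sphere are exactly those of Lyubashenko [Ly] (Corollary 5.7).

One might hope to drop simplicity from Theorem 4.6. This fails even for a semisimple category with simple unit and trivial Müger center (Example 5.9). We do not list the non-simple connected algebras; for them, our answer is the criterion of Theorem 3.3.

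**1.4. Relation to earlier work.** A ribbon fusion category that underlies a modular functor is modular, see [BK, Chapter 5] and, in the present framework, [DW]. Beyond semisimplicity, the closest result is due to Woike [Wo, Theorem 5.11], see also the introduction of [MW2]: finite rigid modular functors compatible with orientation reversal are of Lyubashenko type. For finite rigid categories, non-degeneracy, factorizability and cofactorizability agree by [Sh] and [BJSS]. McRae [McR1] deduces non-degeneracy from rigidity and genus one information for $C_2$-cofinite vertex operator algebras. These results concern finite rigid categories, whereas Theorem 4.6 needs neither property.

The exchange of meridian and longitude monodromies in Theorem 3.3 goes back to Moore and Seiberg [MS]. The description of annuli by monodromies is standard, compare [BZBJ2]. The passage from finiteness to rigidity in Theorem 5.6 is McRae's theorem [McR2], which builds on work of Etingof and Penneys [EP]. We show that its hypotheses are forced. It is not used in Sections 3 and 4.

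## 2. Preliminaries

**2.1. Modular functors and connectedness.** As in [BW], $\mathcal S$ is bicomplete and $\boxtimes$ preserves colimits in each variable. A cyclic framed $E_2$-algebra $\mathcal A$ has a product $\mu$, a unit $1$, a braiding $c$, a balancing $\theta$, and a morphism $\varepsilon:\mathcal A\to I$ such that the pairing $\varepsilon\mu$ is non-degenerate [BW, Definition 2.1 and Theorem 2.2].

A handlebody $H$ with $n$ marked disks and boundary surface $\Sigma$ defines a morphism
$$\Phi(H):\int_\Sigma\mathcal A\longrightarrow\mathcal A^{\boxtimes n}.$$
These morphisms are compatible with gluing, and $\Phi(g.H)g_*\cong\Phi(H)$ for diffeomorphisms $g$ [BW, Section 4 and Lemma 5.3]. One calls $\mathcal A$ *connected* if, for each $\Sigma$, all $\Phi(H)$ are isomorphic as module maps. One calls $\mathcal A$ *cofactorizable* if
$$\rho:=\Phi(\mathbb D^2\times[0,1]):\int_C\mathcal A\longrightarrow\mathcal A\boxtimes\mathcal A$$
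is an equivalence, where $C$ is the annulus.

**Theorem 2.1** ([BW, Theorem 6.8, Propositions 5.7, 5.11 and 7.7]). *Genus zero restriction is an equivalence from the moduli space of modular functors to the 2-groupoid of connected cyclic framed $E_2$-algebras. Connectedness can be tested on the closed torus alone. Cofactorizable algebras are connected.*

**2.2. Generalized objects.** An *object* of $T\in\mathcal S$ will mean a morphism $U\to T$, with $U$ arbitrary. We compute with these as in a braided monoidal category. Products in $\mathcal A$ are written by juxtaposition, and associators and identity factors are suppressed. Naturality is the interchange law in $\mathcal S$.

Set $\mathcal B=\mathcal A\boxtimes\mathcal A$. For objects of $\mathcal B\boxtimes T$, we use Sweedler notation $M=M'\boxtimes M''$, the factor $T$ being carried along. For $W$ in $\mathcal B$, put
$$M\cdot W:=M'W'\boxtimes W''M''.$$

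By non-degeneracy, objects $W$ of $\mathcal B$ correspond to endomorphisms $X\mapsto W'\varepsilon(W''X)$ of $\mathcal A$. The coevaluation $\Delta$ corresponds to the identity. Both $Y\Delta'\boxtimes\Delta''$ and $\Delta'\boxtimes\Delta''Y$ correspond to $X\mapsto YX$. This defines an isomorphism
$$\gamma_Y:\ \delta(Y):=Y\Delta'\boxtimes\Delta''\longrightarrow\Delta'\boxtimes\Delta''Y,\qquad \gamma_{XY}=\gamma_X\gamma_Y.$$
We put $\mathbb A=\Delta'\Delta''$ and $\tau_Y=\mu(\gamma_Y):Y\mathbb A\to\mathbb AY$.

**2.3. Half braidings and the annulus.** Let $Z_T(U)$ be the groupoid of pairs $(N,h)$, where $N:U\to\mathcal A\boxtimes T$ and $h_Y:YN\to NY$ is a 2-isomorphism with $h_{XY}=h_Xh_Y$. Examples are $(\mathbb A,\tau)$ and
$$N^+=(N,c_{-,N}),\qquad N^-=(N,c_{N,-}^{-1}).$$
Such pairs are multiplied as in a Drinfeld center. The factorization functor $F:\mathcal S(U,\mathcal B\boxtimes T)\to Z_T(U)$ is
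$$F(M)=(M')^+(M'')^-=(\mu M,\sigma^M),\qquad \sigma^M_Y=c_{M'',Y}^{-1}\,c_{Y,M'}.$$
We call $\mathcal A$ *factorizable* if $F$ is an equivalence for $T=I$ and all $U$.

We draw products from left to right in the plane, and $c_{X,Y}$ moves $X$ below $Y$. Draw $C$ in the plane with a base disk to the left of its hole. This disk gives $\iota:\mathcal A\to\int_C\mathcal A$. Let $\lambda_{X,Y}$ be the automorphism of $\iota(XY)$ that translates $Y$ once around the hole, going out below it and returning above it.

**Lemma 2.2.** *There is an equivalence $\mathcal S(U\boxtimes\int_C\mathcal A,T)\simeq Z_T(U)$ under which $G$ corresponds to $(N,h)$ when*
$$G\iota(X)=\varepsilon(XN),\qquad G(\lambda_{X,Y})=\varepsilon(c_{N,Y}h_Y).$$
*It identifies precomposition with $\rho$ with $F$. Moreover, $Z_T(-)$ is represented by an object $Z_T$ of $\mathcal S$.*

*Proof.* By excision, $\int_C\mathcal A$ is the colimit of the cyclic bar construction of $\mathcal A$. Thus $G$ amounts to $G\iota$ together with isomorphisms $g_{X,Y}:G\iota(XY)\to G\iota(YX)$ satisfying
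$$g_{X,Y_1Y_2}=g_{Y_2X,Y_1}\,g_{XY_1,Y_2}.$$
In the planar picture, $g_{X,Y}=G\iota(c_{X,Y}\theta_Y)\,G(\lambda_{X,Y})$.

By non-degeneracy, $G\iota=\varepsilon(-N)$, and $G(\lambda_{X,Y})$ comes from a unique automorphism $e_Y$ of $YN$. By the balancing axiom and the braid relation, the condition on $g$ is equivalent to
$$e_{Y_1Y_2}=c_{Y_1,Y_2}^{-1}\,e_{Y_1}\,c_{Y_1,Y_2}\,e_{Y_2}.$$
Naturality of $c_{Y_1N,Y_2}$ rewrites the right side as $c_{N,Y_2}e_{Y_1}c_{N,Y_2}^{-1}e_{Y_2}$. So the condition says exactly that $h_Y:=c_{N,Y}^{-1}e_Y$ is a half braiding.

We have $\rho\iota=\delta$, and $\rho(\lambda_{X,Y})$ is the double braiding of $Y$ with $\Delta'$ [BW, Remark 7.6]. Morphisms $U\boxtimes\mathcal B\to T$ correspond to objects $M$ of $\mathcal B\boxtimes T$ through $W\mapsto\varepsilon(W'M'')\varepsilon(W''M')$. Precomposition with $\rho$ gives $N=M'M''$ and $e_Y=c_{M',Y}c_{Y,M'}$, hence $h=\sigma^M$.

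Finally, $U\mapsto\mathcal S(U\boxtimes\mathcal A^{\boxtimes n},T)$ is represented by $\mathcal A^{\boxtimes n}\boxtimes T$. Therefore $Z_T(-)$ is a limit of representables, and $\mathcal S$ is complete. ∎

## 3. An algebraic description of connectedness

In this section, we express the skein module of a solid torus through
$$\tau_Y=\mu(\gamma_Y),\qquad \sigma_Y:=\sigma_Y^\Delta,\qquad \bar\tau_Y:=c_{\mathbb A,Y}^{-1}\,\tau_Y^{-1}\,c_{Y,\mathbb A}.\tag{3.1}$$

**3.1. Three annuli in the torus.** View the boundary of a ball as the plane with a point at infinity. Place disks $D,D',D''$ from left to right on the horizontal axis. Attach a handle $\mathbb D^2\times[0,1]$ to $D'$ and $D''$, obtaining a solid torus $H$ with boundary $\mathbb T$.

The cylinder on the handle represents $\Delta$. It is dual to the sphere with two holes that represents $\varepsilon\mu$. The horizontal strip between these two holes therefore determines a strip through the handle, from the left side of $D'$ to the right side of $D''$.

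Consider three loops for a small disk starting in $D$. It moves by translations in the plane, and parallel to the strip in the handle.

- The loop $m$ passes below $D'$, then between $D'$ and $D''$, and returns above $D'$.
- The loop $\ell$ passes through the handle from $D'$ to $D''$ and returns above both disks.
- The loop $\bar\ell$ passes below both disks and returns through the handle.

Each arises from the planar loop defining $\lambda$ by at most rerouting a straight piece through the strip. Hence there are oriented embeddings $j_m,j_\ell,j_{\bar\ell}:C\to\mathbb T$ that send the base disk to $D$ and $\lambda$ to the respective loop.

**Proposition 3.1.** *The restrictions of $\Phi(H)$ along $j_m$, $j_\ell$, $j_{\bar\ell}$ correspond under Lemma 2.2 to $(\mathbb A,\sigma)$, $(\mathbb A,\tau)$, $(\mathbb A,\bar\tau)$, respectively.*

*Proof.* By compatibility with gluing, $\Phi(H)$ is computed on the planar part by inserting $\Delta$ into $D'$ and $D''$ and evaluating the ball. Its restriction to $D$ is thus $X\mapsto\varepsilon(X\Delta'\Delta'')$, and planar isotopies act by the corresponding braidings.

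On the sphere with two holes, moving $Y$ along the horizontal strip gives the associativity isomorphism $\varepsilon((VY)W)\cong\varepsilon(V(YW))$. Moving $Y$ through the handle gives its mate under the duality, which is $\gamma_Y$ by definition.

The automorphisms $e_Y$ for the three loops are therefore
$$c_{\Delta',Y}c_{Y,\Delta'},\qquad c_{\mathbb A,Y}\tau_Y,\qquad \tau_Y^{-1}c_{Y,\mathbb A}.$$
Composing with $c_{\mathbb A,Y}^{-1}$ proves the claim. ∎

**Lemma 3.2.** *An isomorphism between morphisms $\int_{\mathbb T}\mathcal A\to I$ is the same as an isomorphism of their restrictions to $D$ that respects the half braidings for $j_m$ and $j_\ell$.*

*Proof.* The union $P$ of the two annuli is $D$ with two disjoint bands attached. By excision, an isomorphism of morphisms out of $\int_P\mathcal A$ is an isomorphism on $D$ that commutes with transport across each band. This is the stated condition.

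The complement of $P$ is a disk. The map $\int_P\mathcal A\to\int_{\mathbb T}\mathcal A$ is thus obtained from the map $\pi:\int_C\mathcal A\to\mathcal A$ that fills the hole, by tensoring with $\int_P\mathcal A$ over $\int_C\mathcal A$. Under Lemma 2.2, precomposition with $\pi$ is $N\mapsto N^-$, which is fully faithful for all $U$ and $T$. Apply this in each degree of the bar construction. Since limits preserve fully faithful functors, restriction from $\mathbb T$ to $P$ is fully faithful. ∎

**3.2. The criterion.**

**Theorem 3.3.** *A cyclic framed $E_2$-algebra $\mathcal A$ extends to a modular functor if and only if there is an automorphism $s$ of $\mathbb A$ with*
$$s\,\tau_Y=\sigma_Y\,s,\qquad s\,\sigma_Y=\bar\tau_Y\,s\qquad\text{as isomorphisms }Y\mathbb A\to\mathbb AY.$$

*Proof.* The bands of $m$ and $\ell$ are disjoint. From bottom to top, they meet $D$ in the order: start of $m$, start of $\ell$, end of $m$, end of $\ell$. The same holds for the pair $(\bar\ell,m)$, and in both cases the complement is a disk. Hence there is an orientation-preserving diffeomorphism $f$ of $\mathbb T$ that fixes $D$ and satisfies $fj_m=j_{\bar\ell}$ and $fj_\ell=j_m$.

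On homology, $f$ sends $m$ to $-\ell$ and $\ell$ to $m$. Together with the Dehn twist along $m$, it generates the mapping class group $\mathrm{SL}(2,\mathbb Z)$.

The classes $g$ with $\Phi(H)g_*\cong\Phi(H)$ form a subgroup. It contains the twist along $m$, which extends over $H$. Every handlebody bounding $\mathbb T$ is of the form $g.H$. So by Theorem 2.1, $\mathcal A$ extends to a modular functor if and only if $\Phi(H)\cong\Phi(H)f_*$.

By Proposition 3.1, the half braidings along $(j_m,j_\ell)$ are $(\sigma,\tau)$ for $\Phi(H)$ and $(\bar\tau,\sigma)$ for $\Phi(H)f_*$. Lemma 3.2 finishes the proof. ∎

## 4. The classification of simple modular functors

**4.1. Simplicity.** A morphism $j$ in $\mathcal S$ is *faithful* if all functors $\mathcal S(U,j)$ are faithful. It is a *monomorphism* if they are all fully faithful.

**Definition 4.1.** A cyclic framed $E_2$-algebra is *simple* if, for every $U\in\mathcal S$, each monomorphism into $U\boxtimes\mathcal B$ through which $\mathrm{id}_U\boxtimes\delta$ factors is an equivalence.

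Simplicity lets us pass from the objects $\delta(X)$ to all objects of $\mathcal B$.

**Lemma 4.2.** *Let $\mathcal A$ be simple and $G,G':U\boxtimes\mathcal B\to T$. Restriction refers to $\mathrm{id}_U\boxtimes\delta$.*

1. *If the restriction of $G$ factors through a monomorphism, then so does $G$.*
2. *Two isomorphisms $G\to G'$ with equal restrictions are equal.*
3. *Let $j:T\to T_1$ be faithful and $\alpha:jG\to jG'$ an isomorphism. If the restriction of $\alpha$ lifts along $j$, then so does $\alpha$.*

*Proof.* For (1), pull the monomorphism back along $G$. For (2), use that the equifier of the two isomorphisms is a monomorphism into $U\boxtimes\mathcal B$. For (3), the diagonal $T\to T\times_{T_1}T$ is a monomorphism because $j$ is faithful. The morphism $(G,G',\alpha)$ factors through it exactly when $\alpha$ lifts, so (1) applies. ∎

**Lemma 4.3.** *Cofactorizable algebras are simple.*

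*Proof.* Since $\delta=\rho\iota$, we may replace $\delta$ by $\iota$. Suppose that $\mathrm{id}_U\boxtimes\iota$ factors through a monomorphism $j$. The target of $j$ is the colimit of the simplicial object $U\boxtimes\mathcal A^{\boxtimes(\bullet+1)}$. Every structure map of this colimit factors through degree zero, hence through $j$. As $j$ is a monomorphism, the whole cocone lifts. Thus $j$ has a section and is an equivalence. ∎

**4.2. The factorization functor.** In this subsection, $\mathcal A$ is simple, and we are given $E:I\to\mathcal B$ and an isomorphism
$$s:(\mathbb A,\tau)\longrightarrow F(E).$$
We use the isomorphism, natural in $M$ and $X$,
$$a_M:=\gamma_{M''}:\ \delta(M'XM'')\longrightarrow M'X\Delta'\boxtimes\Delta''M''=M\cdot\delta(X).\tag{4.1}$$
Its image under $\mu$ is $\tau_{M''}$.

**Proposition 4.4.** *For every $T$, the morphism $F:\mathcal B\boxtimes T\to Z_T$ is a monomorphism.*

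*Proof.* Let $M,N:U\to\mathcal B\boxtimes T$. For an isomorphism $f:\mu M\to\mu N$, define
$$f_X:=c_{X,N'}\,f\,c_{X,M'}^{-1}:\ M'XM''\longrightarrow N'XN''.$$
This is natural in $X$, and $f_1=f$.

*Faithfulness.* For $g:M\to N$, naturality of $c$ and of (4.1) gives
$$g\cdot\delta(X)=a_N\,\delta\big((\mu g)_X\big)\,a_M^{-1}.$$
So $\mu g$ determines $g\cdot\delta(-)$. By Lemma 4.2(2), it determines $g\cdot W$ for all $W$. Taking $W=1\boxtimes1$ shows that $\mu:\mathcal B\boxtimes T\to\mathcal A\boxtimes T$ is faithful. Hence so is $F$.

*Fullness.* Let $f$ be an isomorphism $F(M)\to F(N)$. As maps $M'XM''Y\to N'XYN''$, we have
$$c_{Y,N''}^{-1}\,f_X=f_{XY}\,c_{Y,M''}^{-1},\qquad c_{N'',Y}\,f_X=f_{XY}\,c_{M'',Y}.\tag{4.2}$$
For $X=1$, the first equation is naturality of $c_{Y,-}$ with respect to $f$, and the second is the assumption $f\sigma^M_Y=\sigma^N_Yf$. The general case follows by conjugating with $c_{X,M'}$ and $c_{X,N'}$ and using the hexagon axiom.

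Apply the second equation with $Y=E'$, and then the first with $Y=E''$. This yields
$$\sigma^E_{N''}\,f_X=f_{X\,\mu E}\,\sigma^E_{M''}.$$
Now $\tau=s^{-1}\sigma^Es$, and naturality gives $s^{-1}f_{X\,\mu E}\,s=f_{X\mathbb A}$. Therefore
$$\tau_{N''}\,f_X=f_{X\mathbb A}\,\tau_{M''}.$$
Since $X\mathbb A=\mu\delta(X)$, this says that
$$f_{\mu\delta(X)}=\mu\big(a_N\,\delta(f_X)\,a_M^{-1}\big).\tag{4.3}$$

Consider the isomorphism $f_{\mu W}:\mu(M\cdot W)\to\mu(N\cdot W)$ as $W$ ranges over $\mathcal B$. By (4.3), its restriction along $\delta$ lifts along the faithful morphism $\mu$. By Lemma 4.2(3), it lifts for all $W$. At $W=1\boxtimes1$, we obtain $g:M\to N$ with $\mu g=f$. ∎

**Proposition 4.5.** *For every $T$, the morphism $F:\mathcal B\boxtimes T\to Z_T$ is an equivalence.*

*Proof.* Let $\mathbf N=(N,h)\in Z_T(U)$. We must show that it lies in the essential image of $F$.

We start with the analogue of the tensor identity for Hopf algebras. Applying $W\mapsto W'NW''$ to $\gamma_Y$ gives
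$$\gamma_Y^N:Y\Delta'N\Delta''\longrightarrow\Delta'N\Delta''Y.$$
The isomorphism $h_{W'}:W'NW''\to NW'W''$ is natural in $W$. Naturality with respect to $\gamma_Y$, together with $h_{Y\Delta'}=h_Yh_{\Delta'}$, gives
$$\tau_Y\,h_Y\,h_{\Delta'}=h_{\Delta'}\,\gamma_Y^N.$$
Thus the product of $\mathbf N$ with $(\mathbb A,\tau)$ is isomorphic to $(\Delta'N\Delta'',\gamma^N)$, which does not depend on $h$. Using $s$, we conclude that
$$\mathbf N\,F(E)\cong N^+F(E)=F(NE'\boxtimes E'').\tag{4.4}$$
This holds for all $U$ and all $\mathbf N\in Z_T(U)$.

Next, (4.1), the braiding and $\mathbb A\cong\mu E$ give isomorphisms
$$\delta(X)\cdot\delta(Y)\cong\delta(X\Delta'Y\Delta'')\cong\delta(E'XYE'')\cong E\cdot\delta(XY).$$
The braiding of the Drinfeld center gives
$$F(E\cdot W)=(E')^+F(W)(E'')^-\cong F(W)F(E).$$
Consider now the morphism
$$G:U\boxtimes\mathcal B\boxtimes\mathcal B\longrightarrow Z_T,\qquad (W_1,W_2)\longmapsto\mathbf N\,F(W_1\cdot W_2).$$
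We have just shown that $G(\delta X,\delta Y)\cong\big(\mathbf N\,F(\delta(XY))\big)F(E)$. By (4.4), this factors through $F$. As $F$ is a monomorphism, Lemma 4.2(1), applied once in each variable, shows that $G$ factors through $F$. Its value at $W_1=W_2=1\boxtimes1$ is $\mathbf N$. ∎

**4.3. The classification.**

**Theorem 4.6** (Classification of simple modular functors). *For a cyclic framed $E_2$-algebra $\mathcal A$ in $\mathcal S$, the following are equivalent:*

1. *$\mathcal A$ is cofactorizable.*
2. *$\mathcal A$ is simple and connected.*
3. *$\mathcal A$ is simple and factorizable.*
4. *$\mathcal A$ is simple and $(\mathbb A,\tau)$ lies in the essential image of $F$.*

*Hence the moduli space of modular functors with simple genus zero part is equivalent to the 2-groupoid of cofactorizable cyclic framed $E_2$-algebras.*

*Proof.* A cofactorizable algebra is simple by Lemma 4.3, connected by Theorem 2.1 and factorizable by Lemma 2.2. So (1) implies (2) and (3).

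Clearly (3) implies (4). By Theorem 3.3, (2) implies (4) as well, since $(\mathbb A,\sigma)=F(\Delta)$.

If (4) holds, Proposition 4.5 and Lemma 2.2 show that $\mathcal S(\rho,T)$ is an equivalence for every $T$. By the Yoneda lemma, $\rho$ is an equivalence.

The last assertion follows from Theorem 2.1. ∎

## 5. Applications and examples

Let $k$ be an algebraically closed field. Write $\mathsf{Rex}$ for finitely cocomplete $k$-linear categories with right exact functors. Write $\mathsf{Pr}$ for presentable $k$-linear categories with cocontinuous functors. Ind-completion $\mathsf{Rex}\to\mathsf{Pr}$ is symmetric monoidal and preserves colimits, so it commutes with factorization homology; see [BZBJ1, Section 3] for this framework. We use Stefanich's theorem that dualizable objects of $\mathsf{Pr}$ are Grothendieck abelian categories [St].

**5.1. Simplicity of linear categories.**

**Lemma 5.1.** *Let $\mathcal C\in\mathsf{Rex}$. Suppose that $\operatorname{Ind}\mathcal C$ has a non-degenerate pairing $\kappa$ that is finite-dimensional on $\mathcal C$ and has a compact coevaluation object. Then $\mathcal C$ is a finite abelian category. In particular, every cyclic framed $E_2$-algebra in $\mathsf{Rex}$ is finite.*

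*Proof.* The coevaluation object is a quotient of some $G\boxtimes V$ with $G,V\in\mathcal C$. This gives natural epimorphisms $G\otimes\kappa(V,X)\to X$. Hence $G$ is a generator and $\kappa(V,-)$ is faithful. It follows that $R=\operatorname{End}(G)$ is finite-dimensional.

By the Gabriel–Popescu theorem, $\operatorname{Ind}\mathcal C$ is a quotient of $\operatorname{Mod}R$ by a localizing subcategory. For finite-dimensional $R$, any such quotient is $\operatorname{Mod}(eRe)$ for an idempotent $e$. Now pass to compact objects. ∎

**Proposition 5.2.** *A cyclic framed $E_2$-algebra in $\mathsf{Pr}$ or $\mathsf{Rex}$ is simple if and only if $1\boxtimes1$ is a quotient of some $\delta(X_0)$.*

*Proof.* The monomorphisms in both targets are the fully faithful functors. Indeed, an additive functor that is fully faithful on isomorphisms is fully faithful, because a morphism $f$ is encoded by the automorphism $\left(\begin{smallmatrix}1&0\\f&1\end{smallmatrix}\right)$. Both targets have internal homs, and these preserve monomorphisms, so it suffices to take $U=I$ in Definition 4.1. Simplicity thus means that the $\delta(X)$ generate $\mathcal B$ under colimits, finite ones in the case of $\mathsf{Rex}$.

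Quotients of objects $\delta(X)$ are closed under these colimits, which proves necessity. Conversely, suppose that $\delta(X_0)$ surjects onto $1\boxtimes1$. Then each $M$ is a quotient of $M\cdot\delta(X_0)$, which is in the image of $\delta$ by (4.1). Since $\mathcal B$ is abelian, the same applies to the kernel. So $M$ is the cokernel of a morphism between objects in the image of $\delta$. ∎

**Corollary 5.3.** *Let $\mathcal A$ be a cyclic framed $E_2$-algebra in $\mathsf{Pr}$ whose unit is simple with $\operatorname{End}(1)=k$. Assume that the unit is self-dual, in the sense that $\varepsilon$ is left adjoint to $V\mapsto V\otimes1$. Then $\mathcal A$ extends to a modular functor if and only if it is cofactorizable.*

*Proof.* Every quotient map out of $\varepsilon(X)\otimes1$ is induced by a linear map out of $\varepsilon(X)$. By its universal property, the adjunction unit $X\to\varepsilon(X)\otimes1$ therefore has zero cokernel. It corresponds to an epimorphism $\Delta\to1\boxtimes1$. Apply Proposition 5.2 and Theorem 4.6. ∎

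The definition in [BW] permits non-central extensions of mapping class groups. For simple algebras, their construction gives projective representations in the usual sense.

**Corollary 5.4.** *For a non-zero simple connected algebra in $\mathsf{Pr}$ or $\mathsf{Rex}$, the extensions of mapping class groups of connected surfaces constructed in [BW] are central extensions by $k^\times$.*

*Proof.* By Theorem 4.6 and [BW, Proposition 7.14], the kernels are identified with $\operatorname{Aut}\Phi(\mathbb B^3)$. These identifications are given by gluing, so they respect scalars. Restriction to a disk embeds this group into $\operatorname{Aut}(\varepsilon)=\operatorname{Aut}(1)$.

For $b\in\operatorname{Aut}(1)$, faithfulness of $\mu$ gives $b\boxtimes\mathrm{id}=\mathrm{id}\boxtimes b$. Applying $\mathrm{id}\boxtimes\varepsilon(-Y)$ with $\varepsilon(Y)\ne0$ shows that $b$ is a scalar. ∎

**5.2. Locally finite categories.** Let $\mathcal C$ be a locally finite ribbon Grothendieck–Verdier category [BD]. Thus $\mathcal C$ is abelian, with objects of finite length and finite-dimensional morphism spaces, and $\mathcal C(WX,K)\cong\mathcal C(W,DX)$ for an anti-equivalence $D$ with $D1=K$.

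We say that $\mathcal C$ *underlies* a modular functor in $\mathsf{Pr}$ if the genus zero part of the latter is the balanced braided category $\operatorname{Ind}\mathcal C$, with $\varepsilon(X)=\mathcal C(X,K)^*$ for $X\in\mathcal C$.

**Lemma 5.5.** *If $1$ is simple and $KK\ne0$, then $K$ is invertible.*

*Proof.* We use the standard argument for Morita contexts. The map $1\to DK$ given by $\mathrm{id}_K$ is a non-zero map between simple objects. Hence tensoring with $K$ is a bijection $\mathcal C(W,1)\to\mathcal C(WK,K)$.

It follows that $L:=D(KK)\ne0$ represents $W\mapsto\mathcal C(WK,1)$. The universal map $p:LK\to1$ is non-zero, hence an epimorphism. Let $q:KL\to1$ be determined by $q\otimes\mathrm{id}_K=\mathrm{id}_K\otimes p$. Then $p\otimes\mathrm{id}_L=\mathrm{id}_L\otimes q$, because both maps $LKL\to L$ correspond to $p\otimes p$. For $Q=LK$, we obtain
$$p\otimes\mathrm{id}_Q=\mathrm{id}_Q\otimes p.$$
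If $i:N\to Q$ is the kernel of $p$, then
$$i\,(\mathrm{id}_N\otimes p)=(p\otimes\mathrm{id}_Q)(i\otimes\mathrm{id}_Q)=0.$$
The map $\mathrm{id}_N\otimes p$ is an epimorphism, so $i=0$ and $p$ is an isomorphism. ∎

**Theorem 5.6.** *Suppose that $1$ is simple and $KK\ne0$. Then $\mathcal C$ underlies a modular functor in $\mathsf{Pr}$ if and only if it is finite, rigid and non-degenerate.*

*Proof.* A non-degenerate braided finite tensor category is cofactorizable by [Sh, Theorem 1.1] and [BJSS, Theorem 1.6]. It is therefore connected.

Conversely, suppose that $\mathcal C$ underlies a modular functor, and put $\mathcal A=\operatorname{Ind}\mathcal C$.

*Cofactorizability.* Since $K$ is simple, the natural map $X\to K\otimes\mathcal C(X,K)^*$ is an epimorphism. It corresponds to an epimorphism $\Delta\to K\boxtimes1$. By Lemma 5.5, we get an epimorphism $\delta(K^{-1})\to1\boxtimes1$. So $\mathcal A$ is simple, and $\rho$ is an equivalence by Theorem 4.6.

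*Finiteness.* The object $\iota(1)$ is compact in $\int_C\mathcal A=\operatorname{Ind}\int_C\mathcal C$. Hence $\Delta=\rho\iota(1)$ is compact, and $\mathcal C$ is finite by Lemma 5.1.

*Rigidity.* As $K$ is invertible, $1$ is also a dualizing object, so $\mathcal C$ is an r-category. The balancing makes it pivotal [BD, Proposition 7.1]. We can now apply [McR2, Corollary 1.2]: a locally finite linear abelian pivotal braided r-category with simple unit and finitely many isomorphism classes of simple objects is rigid.

*Non-degeneracy.* If $X$ is transparent, then $F(X\boxtimes1)=F(1\boxtimes X)$, so $X\boxtimes1\cong1\boxtimes X$. Applying $\mathrm{id}\boxtimes\varepsilon(-K)$ shows that $X$ is a sum of copies of $1$. ∎

**Corollary 5.7.** *Up to equivalence, the $\mathsf{Rex}$-valued modular functors with simple unit and non-zero space for the sphere are exactly Lyubashenko's modular functors of (not necessarily semisimple) modular categories.*

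*Proof.* The circle category is finite by Lemma 5.1, hence a ribbon Grothendieck–Verdier category by [MW1]. The space for the sphere is $\operatorname{Hom}(1,K)^*$, so $K\cong1$. By Theorem 5.6, the category is rigid and non-degenerate, and $D$ is its rigid duality. It is therefore modular.

By [BW, Corollary 8.3], a modular category has an essentially unique extension to a modular functor, namely Lyubashenko's. This modular functor has both stated properties. ∎

**5.3. The hypotheses are needed.**

**Example 5.8** (Local finiteness). Let $\mathcal A\in\mathsf{Pr}$ be the category of $\mathbb Z$-graded vector spaces with a degree-preserving automorphism $t$. These are the Yetter–Drinfeld modules over the group $\mathbb Z$. Set
$$c(x\otimes y)=t^{|x|}y\otimes x,\qquad\theta(x)=t^{|x|}x,\qquad\varepsilon(X)=X_0/(t-1)X_0.$$
This is a self-dual balanced braided algebra. The object $\Delta$ has a basis $e_{n,j}$ of bidegree $(n,-n)$, with $n,j\in\mathbb Z$, on which the two copies of $t$ raise and lower $j$. The isomorphism $\Delta'\varepsilon(\Delta''X)\to X$ is $e_{n,j}\otimes x\mapsto t^jx$ for $|x|=n$. The half braidings (3.1) are
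$$\begin{aligned}
\tau(y\otimes e_{n,j})&=e_{n+|y|,j}\otimes t^{-j}y,\\
\sigma(y\otimes e_{n,j})&=e_{n,j+|y|}\otimes t^{n}y,\\
\bar\tau(y\otimes e_{n,j})&=e_{n-|y|,j}\otimes t^{j}y.
\end{aligned}$$
The automorphism $s(e_{n,j})=e_{-j,n}$ solves the equations of Theorem 3.3. By Corollary 5.3, $\mathcal A$ is cofactorizable. Its space for the torus is infinite-dimensional, so Theorem 4.6 has non-finite instances.

**Example 5.9** (The condition $KK\ne0$). Assume $\operatorname{char}k\ne3$. Take finite-dimensional vector spaces graded in degrees $0,1,2$, with a degree-preserving automorphism $t$ satisfying $t^3=1$. In tensor products, discard all degrees above $2$. Define $c$ as in Example 5.8, and set
$$\theta(x)=t^{|x|-1}x,\qquad\varepsilon(X)=X_2/(t-1)X_2.$$
This is a semisimple self-dual balanced braided algebra with simple unit. The object $\Delta$ has a basis $e_{n,j}$ of bidegree $(n,2-n)$, with $n\in\{0,1,2\}$ and $j\in\mathbb Z/3$.

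Since $\mathbb A$ lies in degree $2$, only objects $Y$ of degree $0$ matter in Theorem 3.3. For these, $\tau$, $\sigma$ and $\bar\tau$ fix $e_{n,j}$ and act on $y$ by $t^{-j}$, $t^{n-2}$ and $t^{j-2}$. So $s(e_{n,j})=e_{2-j,n}$, with indices read modulo $3$, is a solution. The category is therefore connected.

Its Müger center is trivial. A transparent simple object has degree $0$, as one sees by braiding it with degree $0$ objects. It then has $t=1$, as one sees by braiding it with degree $1$ objects.

However, $K$ lies in degree $2$, so $F(K\boxtimes K)=0$. The category is neither cofactorizable nor rigid.

**Example 5.10** (Simplicity of the unit). Let $R=k[x]/(x^2)$. Take finite-dimensional $R$-modules with the symmetric product $\otimes_R$, trivial balancing, and $\varepsilon$ the forgetful functor. Then $K=R^*\cong1$.

A half braiding is determined by its value on the generator $R=1$, where it is the identity. Hence $\sigma=\tau=\bar\tau$, and the category is connected. It is not cofactorizable, since $\mu$ identifies the distinct endomorphisms $x\boxtimes\mathrm{id}$ and $\mathrm{id}\boxtimes x$ of $1\boxtimes1$. It is not rigid, since $\otimes_R$ is not exact.

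## References

[BD] M. Boyarchenko, V. Drinfeld, *A duality formalism in the spirit of Grothendieck and Verdier*, Quantum Topol. 4 (2013).

[BJSS] A. Brochier, D. Jordan, P. Safronov, N. Snyder, *Invertible braided tensor categories*, Algebr. Geom. Topol. 21 (2021).

[BK] B. Bakalov, A. Kirillov Jr., *Lectures on tensor categories and modular functors*, Amer. Math. Soc., 2001.

[BW] A. Brochier, L. Woike, *A classification of modular functors via factorization homology*, arXiv:2212.11259.

[BZBJ1] D. Ben-Zvi, A. Brochier, D. Jordan, *Integrating quantum groups over surfaces*, J. Topol. 11 (2018).

[BZBJ2] D. Ben-Zvi, A. Brochier, D. Jordan, *Quantum character varieties and braided module categories*, Selecta Math. 24 (2018).

[DW] C. Damiolini, L. Woike, *Modular functors from conformal blocks of rational vertex operator algebras*, arXiv:2507.05845.

[EP] P. Etingof, D. Penneys, *Rigidity of non-negligible objects of moderate growth in semisimple braided categories*, arXiv:2412.17681.

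[Ly] V. Lyubashenko, *Invariants of 3-manifolds and projective representations of mapping class groups via quantum groups at roots of unity*, Comm. Math. Phys. 172 (1995).

[McR1] R. McRae, *On rationality for $C_2$-cofinite vertex operator algebras*, arXiv:2108.01898.

[McR2] R. McRae, *Rigidity for pivotal braided r-categories of moderate growth and applications to vertex operator algebras*, arXiv:2611.17732.

[MS] G. Moore, N. Seiberg, *Classical and quantum conformal field theory*, Comm. Math. Phys. 123 (1989).

[MW1] L. Müller, L. Woike, *Cyclic framed little disks algebras, Grothendieck–Verdier duality and handlebody group representations*, Q. J. Math. 74 (2023).

[MW2] L. Müller, L. Woike, *Modular functors with singularities from vertex operator algebras beyond rigidity and finiteness*, arXiv:2608.28579.

[Sh] K. Shimizu, *Non-degeneracy conditions for braided finite tensor categories*, Adv. Math. 355 (2019).

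[St] G. Stefanich, *Classification of fully dualizable linear categories*, arXiv:2307.16337.

[Wo] L. Woike, *Reflection equivariance and the Heisenberg picture for spaces of conformal blocks*, preprint, 2025.
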